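\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Exact lattice charge fractions at arbitrary magnetic flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle on a square lattice with magnetic flux $\alpha$ and a
diagonal dc field can split into counterpropagating charge fractions.
Flach and Khomeriki found this effect and analyzed it for rational
$\alpha$, in large part numerically. We give a rigorous theory for
rational and irrational flux. Spectral gaps close precisely at a
doubly indexed family of voltages $V_{ij}$, of which only diagonal
members were known. At $V_{11}$ the charge splits into the fractions
$\alpha$ and $1-\alpha$. At the new voltage $V_{12}$ it splits into
three fractions $\alpha$, $\alpha$ and $1-2\alpha$, for every
$\alpha<1/3$. Each fraction is conserved and carries an exactly
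quantized Hall current. We also prove a speed limit for all
eigenstates. For weak flux it implies that exactly the fraction
$\alpha$ outruns the rest at $V_{11}$, with a velocity spread that is
exponentially small in $1/\alpha$. For rational flux this spread is
never zero.
\end{abstract}
\maketitle

Lattice electrons in a magnetic field are the standard setting for
quantized Hall transport \cite{harper,tknn}. The quantization holds to
all orders in a weak electric field \cite{marcelli}. At a finite field,
however, exact quantization requires exact band crossings
\cite{avron}, and these are generically avoided
\cite{privitera,wauters}. The eigenstates in crossed fields, known as
Landau-Stark states, have been studied in detail
\cite{jpn,kol1,kol2,kol3}. In particular, wave packets that follow the
Hall drift were constructed semiclassically by neglecting narrow
avoided crossings \cite{kol1,kol2}. Flach and Khomeriki \cite{fk}
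discovered that true crossings occur when the field points along a
diagonal of the square lattice. They traced them to zero-energy states
of two decoupled half chains and computed the required voltages for
rational flux $\alpha$. They found that a fraction $\alpha$ of a
localized charge then travels almost without dispersion. The fraction
was calculated for $\alpha=1/3$ and observed numerically in other
cases, and the dispersion was reported to vanish for $\alpha<1/6$.

Here we determine all gap closings for every real flux. They include
an infinite family away from zero energy, whose first member splits
the charge into three parts. We derive the charge fractions exactly.
We then explain the rigid motion by an upper bound on the group
velocity of all Landau-Stark states. The dispersion turns out to be
exponentially small for weak flux, but nonzero at every rational flux.
The results apply to ultracold atoms in optical lattices, where a
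uniform synthetic flux is available \cite{cold}. The proofs are
completed in the Supplemental Material below \cite{supp}.

We label the lattice rows perpendicular to the electric field by
$l\in\mathbb Z$, and the sites of a row by $x\in\mathbb Z+l/2$. The
voltage drop between adjacent rows is $V>0$. The flux angle per
plaquette is $\theta=2\pi\alpha$. Since $\alpha\to1-\alpha$ amounts to
a mirror reflection, we take $0<\alpha\le1/2$. With unit hopping and
$\varphi_l=(l\theta+\pi)/2$ the Hamiltonian reads
\begin{align}
&(H\Psi)_{x,l}=V(l-\tfrac12)\Psi_{x,l}\nonumber\\
&\quad+\sum_\pm\big[e^{\mp i\varphi_l}\Psi_{x\pm\frac12,l+1}
+e^{\mp i\varphi_{l-1}}\Psi_{x\pm\frac12,l-1}\big].\label{H}
\end{align}
For $\Psi_{x,l}=e^{ikx}C_l$ the eigenvalue problem becomes
$h(k)C=\lambda C$, that is,
\begin{align}
\lambda C_l&=V(l-\tfrac12)C_l+g_lC_{l+1}+g_{l-1}C_{l-1},\nonumber\\
g_l(k)&=2\sin\frac{k-l\theta}{2}.\label{chain}
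\end{align}
This is the chain of Ref.~\cite{fk}, up to a gauge transformation and
a shift of $k$ by $\pi$. We order its eigenvalues,
$\lambda_\nu\le\lambda_{\nu+1}$, so that
$\lambda_\nu\to V(\nu-\frac12)$ when the hopping is switched off.
Magnetic translations give
\begin{equation}
\lambda_\nu(k)=\lambda_0(k-\nu\theta)+\nu V,\quad
\lambda_0(k+2\pi)=\lambda_0(k).\label{sym}
\end{equation}
The Hall drift velocity is $v=V/\theta$.

The single band $\lambda_0$ determines the transport. For a subset $A$
of the Brillouin circle $\mathbb R/2\pi\mathbb Z$, let $P_A$ project
onto the eigenstates $(\nu,k)$ with $k-\nu\theta\in A$. If $\Psi(0)$
occupies one site, then for every bounded continuous $f$ \cite{supp}
\begin{equation}
\lim_{t\to\infty}\sum_{x,l}f\Big(\frac xt\Big)|(P_A\Psi(t))_{x,l}|^2
=\int_A f\big(\lambda_0'(k)\big)\frac{dk}{2\pi}.\label{vel}
\end{equation}
Thus an arc of length $L$ holds the charge $L/2\pi$.

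We first locate all degeneracies. They require a vanishing bond $g_l$,
and by (\ref{sym}) it suffices to consider the bond $g_0$ at $k=0$.
Let $\mu_1(V)\le\mu_2(V)\le\dots$ be the eigenvalues of the half chain
$l\ge1$. The other half chain has the eigenvalues $-\mu_j(V)$. For each
pair $i,j\ge1$ the equation
\begin{equation}
\mu_i(V)+\mu_j(V)=0\label{Vij}
\end{equation}
has exactly one positive root $V_{ij}=V_{ji}$. \emph{For every
$\alpha$, a gap closes if and only if $V$ is one of the $V_{ij}$.} The
voltages of Ref.~\cite{fk} belong to the diagonal family, which obeys
the sum rule
\begin{equation}
\sum_{m\ge1}V_{mm}^2=2\pi\sin\pi\alpha.\label{sumrule}
\end{equation}
The two largest closing voltages are $V_{11}>V_{12}$. For fixed
$i\le j$ and $\theta\to0$,
\begin{equation}
2\theta-\frac{2j-1}{\sqrt3}\,\theta^2-o(\theta^2)\le V_{ij}\le2\theta .
\label{asym}
\end{equation}

A closed gap does not by itself imply that the charge separates. We
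call a projector $P$ a \emph{conserved fraction} if it commutes with
$H$ and with the magnetic translations, and if it is local in the
sense that $\sum_{r'}|P_{rr'}|<\infty$ for a lattice site $r$. Its
charge $w=P_{rr}$ is the weight which it takes from any single-site
state. The minimal nonzero conserved fractions will be called
\emph{parts}.

To find the parts, cut the Brillouin circle into arcs at the points
where $\lambda_0$ is degenerate. Continue $\lambda_0$ analytically
through the right end of an arc. It becomes some band $\lambda_\nu$,
which (\ref{sym}) identifies with $\lambda_0$ at the left end of an
arc. This defines a permutation of the arcs. \emph{The parts are
precisely the projectors $P_A$ for which $A$ is the union of the arcs
of one cycle, and their matrix elements decay exponentially}
\cite{supp}. If $\sigma$ is the sum of the indices $\nu$ along the
cycle, then
\begin{equation}
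w=a+\sigma\alpha,\qquad
\int_A\lambda_0'\,\frac{dk}{2\pi}=\frac{\sigma V}{2\pi},
\label{quant}
\end{equation}
with an integer $a$. Fermions that fill a part therefore form an
exactly stationary state with the Hall conductance $\sigma e^2/h$.
Equation (\ref{quant}) combines the winding argument of
Ref.~\cite{avron} with the gap labelling relation of
Refs.~\cite{tknn,daz}. The question is which cycles actually occur.

At $V=V_{11}$, for every $\alpha$, there are exactly two parts. Their
charges and mean velocities are
\begin{equation}
(w,\bar u)=(\alpha,\,v),\quad
\Big(1-\alpha,\,-\frac{\alpha v}{1-\alpha}\Big).\label{two}
\end{equation}
At $V=V_{12}$, for every $\alpha<1/3$, there are exactly three parts,
\begin{equation}
(w,\bar u)=(\alpha,\,v),\ \ (\alpha,\,v),\ \
\Big(1-2\alpha,\,-\frac{2\alpha v}{1-2\alpha}\Big).\label{three}
\end{equation}
For example, $\alpha=1/4$ gives $V_{12}^2=(10+2\sqrt{10})/15$. Two
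quarters of the charge then move to the right on average, and one half
moves to the left. In contrast, for $1/3<\alpha<1/2$ the gaps close at
$V_{12}$ but there is only one part.

For irrational $\alpha$ one rule covers all voltages. For each ordered
pair $(i,j)$ with $V_{ij}=V$, put $d=i-j$ and join the points
$-d\theta$ and $-(d+1)\theta$ of the circle by a chord. The cycles are
traced by moving along the circle and crossing every chord that one
meets. If $V_{ij}$ coincides with no closing voltage other than
$V_{ji}$, there are three possibilities. For $i=j$ we obtain
(\ref{two}). For $i\ne j$ we obtain (\ref{three}) if
${\rm dist}(2d\alpha,\mathbb Z)>\alpha$, and a single part otherwise.

We now turn to the dispersion of the right movers. It is controlled by
a speed limit which needs no tuning of the voltage. \emph{Whenever
$\Lambda=V/\theta^2\ge3/2$, all group velocities satisfy}
\begin{equation}
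\lambda_\nu'(k)\le v+\eta,\qquad
\eta=\frac{6\pi}{\theta}\,\Lambda^2e^{-2\Lambda}.\label{limit}
\end{equation}
The reason is that $v-\lambda_\nu'$ is proportional to a conserved
probability current in the momentum along the field. That current can
be negative only if the wave function is exponentially small at the
momentum $\pi/2$, and then the current is small as well \cite{supp}.

Consider any gap $\Delta=\lambda_1(k_0)-\lambda_0(k_0)$ and the arc
$A=[k_0-\theta,k_0]$, which holds the charge $\alpha$. By (\ref{sym}),
the mean of $\lambda_0'-v$ over $A$ is $-\Delta/\theta$. Its positive
part is at most $\eta$. Hence
\begin{equation}
\frac1\theta\int_A|\lambda_0'-v|\,dk\le2\eta+\frac\Delta\theta .
\label{flat}
\end{equation}
At a closed gap the mean velocity of the arc is within $\eta$ of the
speed limit, so there is almost no room for dispersion. In that case
the evolution is close to the rigid shift $T_N$ by $N$ sites to the
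right \cite{supp}:
\begin{equation}
\big\|(e^{-iHt}-e^{-iE_0t}\,T_N)P_A\big\|\le\eta\theta t,
\qquad t=N/v,\label{rigid}
\end{equation}
with a constant $E_0$. This holds at every $V_{ij}\ge3\theta^2/2$, for
rational and irrational flux. For fixed $i,j$, Eq.~(\ref{asym}) gives
\begin{equation}
\eta=O\big(\alpha^{-3}e^{-2/(\pi\alpha)}\big).\label{eta}
\end{equation}
The right movers in both (\ref{two}) and (\ref{three}) thus keep their
shape for exponentially long times. We do not claim that the exponent
is optimal. Inequality (\ref{flat}) also shows that each sufficiently
narrow open gap marks a charge $\alpha$ with velocity close to $v$.
This is consistent with the values $(2m-1)\alpha$ seen at lower
voltages in Ref.~\cite{fk}, although we do not derive that count.

For weak flux the two parts in (\ref{two}) separate completely in
space. \emph{There is an $\alpha_0>0$ such that, for all
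$\alpha<\alpha_0$ and $V=V_{11}$, all velocities of the first part lie
within $13\eta^{1/4}$ of $v$, while those of the second part do not
exceed $v-\theta/3$} \cite{supp}. With (\ref{vel}), a particle released
from one site then obeys
\begin{equation}
\lim_{t\to\infty}\ \sum_{l}\sum_{x>(v-\theta/6)t}|\Psi_{x,l}(t)|^2
=\alpha .\label{detach}
\end{equation}

The dispersion is nevertheless not zero. \emph{For rational $\alpha$,
at no closing voltage is the band linear on the arc $A$.} Indeed,
$V_{ij}$ and all band slopes at $k=0$ are then algebraic numbers,
whereas $v=V/(2\pi\alpha)$ is transcendental \cite{supp}. For
$\alpha=1/3$ the slope of the right movers at the crossing is
$(25+4\sqrt{10})/36\approx1.0458$, while
$v=3\sqrt{4.8}/2\pi\approx1.0461$. The vanishing dispersion reported
for rational $\alpha<1/6$ in Ref.~\cite{fk} is therefore only
approximate.

The splitting (\ref{two}) is not restricted to the square lattice. A
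hopping $t'$ along the rows gives a triangular lattice with uniform
flux, and adds $2t'\cos[k-(l-\frac12)\theta]$ to the diagonal of
(\ref{chain}). For all real $t'$ and all $\alpha$ there is again a
largest closing voltage, and (\ref{two}) holds there \cite{supp}.

In summary, we have found all voltages at which a diagonal field
closes gaps of the Landau-Stark spectrum, for any real flux. The two
largest ones split the charge into two and, for $\alpha<1/3$, three
conserved parts with exactly quantized Hall currents. A speed limit
makes the right movers rigid up to corrections that are exponentially
small for weak flux. Whether these corrections can vanish at some
irrational flux remains open.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplemental Material}\end{center}

\subsection*{1. Bands and velocity distribution}

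The hopping part of $h(k)$ has norm at most $4$, and $\|h'\|\le2$,
$\|h''\|\le1$. Hence $h(k)$ has compact resolvent. Switching on the
hopping continuously fixes the labels $\nu$ and gives
$|\lambda_\nu-V(\nu-\frac12)|\le4$. The functions $\lambda_\nu$ are
Lipschitz. Iterating
$|V(l-\frac12)-\lambda|\,|C_l|\le2|C_{l+1}|+2|C_{l-1}|$ shows that
eigenvectors decay faster than exponentially away from $l=\lambda/V$.
We take them real and normalized.

The relations $g_l(k+2\pi)=-g_l(k)$ and $g_{l+1}(k+\theta)=g_l(k)$ hold
for any hopping strength. They give (\ref{sym}) and, for simple
eigenvalues,
\begin{equation}
C^\nu_l(k)=\pm C^0_{l-\nu}(k-\nu\theta),\qquad
C^0_l(k+2\pi)=\pm(-1)^lC^0_l(k).\label{Svec}
\end{equation}

A finite, semi-infinite or infinite piece of the chain without
vanishing bonds has simple spectrum. Indeed, the Wronskian
$g_l(C_l\tilde C_{l+1}-C_{l+1}\tilde C_l)$ of two eigenvectors with the
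same eigenvalue is constant, and it vanishes at an end or at infinity.
In particular, $h(k)$ has simple spectrum for
$k\notin\theta\mathbb Z+2\pi\mathbb Z$.

To prove (\ref{vel}) we use the standard asymptotic velocity argument
\cite{asch}. In the Heisenberg picture,
\[
\frac{x(t)}t=\frac xt+\frac1t\int_0^te^{ish(k)}h'(k)e^{-ish(k)}\,ds .
\]
The last term is uniformly bounded. For almost every $k$ it converges
strongly to $\sum_\nu\lambda_\nu'|C^\nu\rangle\langle C^\nu|$. Thus
$x(t)/t$ converges on the domain of $x$, and hence in the strong
resolvent sense. For a particle starting in row $l_0$, the left side of
(\ref{vel}) is therefore
\[
\sum_\nu\int_0^{2\pi}1_A(k-\nu\theta)f(\lambda_\nu'(k))
|C^\nu_{l_0}(k)|^2\frac{dk}{2\pi}
=\int_Af(\lambda_0'(k))\sum_\nu|C^0_{l_0-\nu}(k)|^2\frac{dk}{2\pi},
\]
where we used (\ref{Svec}). The last sum equals one. The same change of
variables gives $(P_A)_{rr}=|A|/2\pi$, and it gives
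$(P_A\,i[H,x])_{rr}=\int_A\lambda_0'\,dk/2\pi$ for the current per site.

\subsection*{2. Gap closing voltages}

A degenerate eigenvalue must be shared by two pieces of the chain that
are separated by a vanishing bond. A translation moves this bond to
$l=0$ and the wave number to $k=0$. There $h(0)=h_-\oplus h_+$, with
$h_+$ acting on $l\ge1$. The reflection $l\to1-l$ maps $h_-$ to $-h_+$.
Hence a degeneracy exists if and only if (\ref{Vij}) holds for some
$i,j$.

Each $\mu_j(V)$ is continuous. It is strictly increasing, because
$h_+(V')-h_+(V)\ge(V'-V)/2$ for $V'>V$. It is positive for $V>2\theta$,
because $|g_l(0)|\le l\theta$ implies
\[
\Big|2\sum_{l\ge1}g_l\psi_l\psi_{l+1}\Big|
\le\theta\sum_{l\ge1}l(\psi_l^2+\psi_{l+1}^2)
=2\theta\sum_{l\ge1}(l-\tfrac12)\psi_l^2 .
\]
It is negative for small $V$. To see this, choose $j$ well separated
nonzero bonds, place on each a two-site state with negative hopping
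energy, and apply the min-max principle. So $V_{ij}$ exists, is unique,
is at most $2\theta$, and is nonincreasing in each index.

For irrational $\alpha$ the half chain has no vanishing bond. All
$\mu_j$ are then simple, and their eigenvectors have $\psi_1\ne0$. For
$\alpha=p/q$ in lowest terms, $h(0)$ is, up to signs of the bonds, the
direct sum of the blocks $B+nqV$, $n\in\mathbb Z$. Here $B$ acts on
$1\le l\le q$ and has simple eigenvalues $\beta_1<\dots<\beta_q$. In
both cases $\mu_1$ is simple with $\psi_1\neq0$, so $V_{11}>V_{12}$.

We also need that, for $q\ge4$ and $V=V_{12}$, the level $\mu_2$ is
simple and belongs to $B$. The reflection $l\to q+1-l$, with a change
of signs, maps $B$ to $qV-B$. Thus $\beta_2<qV/2$. If
$\beta_1+qV\le\beta_2$, then $\mu_2=\beta_1+qV$, and $\mu_1+\mu_2=0$
gives $\beta_2\ge\mu_2=qV/2$, a contradiction. Hence
$\mu_2=\beta_2<\mu_3$, and again $\psi_1\ne0$.

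For the sum rule put $\phi_l=(l-\frac12)^{1/2}\psi_l$. The equation
$h_+\psi=0$ becomes $K\phi=V\phi$, where $K$ is the symmetric
tridiagonal matrix with zero diagonal and
$K_{l,l+1}=2\sin(\pi\alpha l)/(l^2-\frac14)^{1/2}$. It is
Hilbert-Schmidt, its spectrum is symmetric about zero, and its positive
eigenvalues, with multiplicity, are the $V_{mm}$. The Fourier series of
$|\sin|$ now gives
\[
\sum_mV_{mm}^2=\tfrac12{\rm tr}\,K^2
=\sum_{l\ge1}\frac{4\sin^2\pi\alpha l}{l^2-\frac14}=2\pi\sin\pi\alpha .
\]

For the lower bound in (\ref{asym}) we use the identity
\[
\frac{\langle\psi,h_+\psi\rangle}{\theta}=\sum_{l\ge1}\Big[
(v-2)(l-\tfrac12)\psi_l^2+l(\psi_{l+1}-\psi_l)^2
+\Big(2l-\frac4\theta\sin\frac{l\theta}2\Big)\psi_l\psi_{l+1}\Big].
\]
The last coefficient is $\theta^2l^3/12+O(\theta^4l^5)$. Put
$v=2-\gamma\theta$ and $\psi_l=f(l\sqrt\theta)$, where $f$ is a
polynomial times a Gaussian. As $\theta\to0$ the sum tends to
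$\int_0^\infty(f'^2+r^2f^2/12-\gamma f^2)\,r\,dr$. The radial
oscillator $-r^{-1}\partial_rr\partial_r+r^2/12$ has the eigenvalues
$(2m-1)/\sqrt3$, $m\ge1$. For $\gamma>(2j-1)/\sqrt3$ the limit is
negative definite on the span of its first $j$ eigenfunctions. Then
$\mu_j<0$ for small $\theta$, so
$V_{ij}\ge V_{jj}>2\theta-\gamma\theta^2$ for $i\le j$.

For $\alpha=1/4$, the matrix $B-2V$ has eigenvalues $\pm e_1,\pm e_2$
with $e_1,e_2>0$, $e_1^2+e_2^2=\frac52V^2+8$ and
$e_1^2e_2^2=\frac9{16}V^4+6V^2+4$. The condition $\beta_1+\beta_2=0$
reads $e_1+e_2=4V$. It gives $15V^4-20V^2+4=0$ with $27V^2>16$, whose
solution is the value quoted in the main text.

\subsection*{3. Conserved fractions}

We use Rellich's theorem \cite{kato}: for a self-adjoint analytic family
with fixed domain and compact resolvent, the eigenvalues and an
orthonormal eigenbasis can be chosen analytic along the real axis. We
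call these analytic eigenvalues branches. Different branches are
different functions, since the spectrum is simple for generic $k$.

The band $\lambda_0$ is degenerate at only finitely many points of the
circle. For rational $\alpha$ this holds because
$\theta\mathbb Z+2\pi\mathbb Z$ is discrete. For irrational $\alpha$ it
holds because $\mu_1\ge-4$, so that only finitely many pairs solve
(\ref{Vij}) at a given $V$. If there is no such point, the whole circle
counts as one cycle.

The branch that equals $\lambda_0$ just to the left of a cut $k_1$
equals some $\lambda_\nu$ just to the right. There it is the translate
by $(\nu\theta,\nu V)$ of $\lambda_0$ on the arc starting at
$k_1-\nu\theta$. Continuation to the left inverts this map of arcs, so
it is a permutation. After one cycle $A$, the wave number has advanced
by $|A|\equiv\sigma\theta\pmod{2\pi}$ and the energy by $\sigma V$.
This proves (\ref{quant}).

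Let $P$ be a conserved fraction. It decomposes into operators $P(k)$,
which are continuous in $k$ by locality and commute with $h(k)$. Along
a branch, $\langle C,P(k)C\rangle$ is continuous and equals $0$ or $1$
at generic $k$. It is therefore constant. By translation invariance it
has the same value on all translates of the branch. Hence $P=P_A$,
where $A$ is a union of cycles.

Conversely, let $A$ be a cycle. Then $P_A(k)$ is the sum of the
eigenprojectors of all distinct translates of one branch, and it
commutes with $H$ and the translations. The eigenprojector of this
branch is analytic near a compact interval of length $|A|$. Since the
branch is mapped to itself by a translation through $|A|$, the
eigenprojector is analytic and bounded in a strip around the real axis.
In this strip the iteration of Sec.~1 bounds its $(l,l')$ element by
$c\,e^{-|l-l_*|-|l'-l_*|}$, where $l_*=\lambda({\rm Re}\,k)/V$ and $c$
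is the same for all translates. Each energy interval of length $V$
contains a bounded number of eigenvalues. So $P_A(k)_{ll'}$ is analytic
in the strip and is $O(e^{-|l-l'|/2})$ there. Shifting the contour in
$\int_0^{2\pi}P_A(k)_{ll'}e^{ik(x-x')}dk/2\pi$, whose integrand is
periodic, gives exponential decay in $|x-x'|$ as well.

It remains to find the cycles. For $E$ outside the spectrum, the label
of the highest eigenvalue of $h(0)$ below $E$ is
\[
\#\{n:\mu_n<E\}-\#\{n:-\mu_n>E\}.
\]
Indeed, the difference of the two numbers does not depend on $E$, is
locally constant in the hopping strength, and vanishes at zero hopping.
A degeneracy $\mu_i=-\mu_j$ of simple levels thus joins $\lambda_d(0)$
and $\lambda_{d+1}(0)$, with $d=i-j$. By (\ref{sym}) it produces cuts at
$-d\theta$ and $-(d+1)\theta$.

Let $\psi^\pm$ be the two half-chain eigenvectors. The slopes of the two
branches are the eigenvalues of $h'(0)$ compressed to their span. The
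off-diagonal element of this $2\times2$ matrix is
$g_0'(0)\psi^-_0\psi^+_1=\psi^-_0\psi^+_1$. By Sec.~2 it is nonzero for
irrational $\alpha$ at all $V_{ij}$, for rational $\alpha$ at $V_{11}$,
and for $q\ge4$ at $V_{12}$. In these cases the slopes differ, so the
branches exchange their order. Continuation therefore leads from
$-d\theta$ to $-(d+1)\theta$ with $\nu=1$, and from $-(d+1)\theta$ to
$-d\theta$ with $\nu=-1$. This is the chord rule. There are no other
cuts, since every degeneracy is a translate of one shared by $h_+$ and
$h_-$.

At $V_{11}$, and at an isolated $V_{mm}$ for irrational $\alpha$, the
only chord has $d=0$. The cycles are $[-\theta,0]$ with $\sigma=1$ and
its complement with $\sigma=-1$. This gives (\ref{two}).

At $V_{12}$, and at an isolated $V_{ij}$ with $i\ne j$ for irrational
$\alpha$, there are two chords $\pm d$. They subtend two arcs of length
$\theta$, displaced by $2d\theta$. If
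${\rm dist}(2d\alpha,\mathbb Z)>\alpha$, these arcs are disjoint. Each
is then a cycle with $\sigma=1$, and the two remaining arcs form one
cycle with $\sigma=-2$. This gives (\ref{three}). If
${\rm dist}(2d\alpha,\mathbb Z)<\alpha$, the chords cross, and the rule
runs through all four arcs in one cycle. Equality is impossible for
irrational $\alpha$. For $d=1$ the two cases are $\alpha<1/3$ and
$1/3<\alpha<1/2$, and all rationals in these ranges have $q\ge4$.

On the triangular lattice the added diagonal term is bounded, analytic
in $k$, and compatible with (\ref{sym}). The description of the parts
by cycles is therefore unchanged. The lowest level of $h_+$ increases
strictly with $V$, the highest level of $h_-$ decreases strictly, and
for large $V$ the former lies above the latter. For small $V$ the order
is reversed, because at $V=0$ the sites $l=0$ and $l=1$ have equal
diagonal entries and $g_{\pm1}(0)\ne0$. The two levels thus meet at
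exactly one voltage, which is the largest closing voltage. Both are
simple with $\psi_0^-\psi_1^+\ne0$. There is then a single chord, and
(\ref{two}) follows.

\subsection*{4. Speed limit and rigid motion}

Let $C$ be the eigenvector of a branch $\lambda(k)$. Put
\[
y_l=(l-\tfrac12)\theta-k,\qquad z_l=\frac{l\theta-k}2,\qquad
\varepsilon=\lambda-vk .
\]
Equation (\ref{chain}) and the Hellmann-Feynman formula read
\begin{equation}
(vy_l-\varepsilon)C_l=2\sin z_l\,C_{l+1}+2\sin z_{l-1}\,C_{l-1},\qquad
\lambda'=2\sum_l\cos z_l\,C_lC_{l+1}.\label{Smov}
\end{equation}
Define $G(\xi)=\sum_lC_le^{iy_l\xi/\theta}$. The function $|G|^2$ is
$2\pi$-periodic with mean one. Since $z_l=y_l/2+\theta/4$ and
$z_{l-1}=y_l/2-\theta/4$, the first equation in (\ref{Smov}) becomes
\[
VG'(\xi)=i\varepsilon G(\xi)
+2\cos(\xi+\tfrac\theta4)\,G(\xi+\tfrac\theta2)
-2\cos(\xi-\tfrac\theta4)\,G(\xi-\tfrac\theta2).
\]
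With $F(\zeta)=4\cos\zeta\;{\rm Re}\big[\overline{G(\zeta-\frac\theta4)}\,
G(\zeta+\frac\theta4)\big]$ it follows that
$V(|G|^2)'(\xi)=F(\xi+\frac\theta4)-F(\xi-\frac\theta4)$. Hence
$V|G(\xi)|^2-\int_{\xi-\theta/4}^{\xi+\theta/4}F\,d\zeta$ is independent
of $\xi$. This is the conserved current. The mean of $F$ over a period
is $4\sum_l\cos z_l\,C_lC_{l+1}=2\lambda'$, so the constant is
$V-\theta\lambda'$. With $\delta=\lambda'-v$ we obtain, for all $\xi$,
\begin{equation}
v|G(\xi)|^2+\delta=\frac4\theta\int_{\xi-\theta/4}^{\xi+\theta/4}
\cos\zeta\;{\rm Re}\big[\overline{G(\zeta-\tfrac\theta4)}\,
G(\zeta+\tfrac\theta4)\big]\,d\zeta .\label{Scur}
\end{equation}

Assume $\delta>0$, and let $M_j$ be the maximum of $|G|^2$ on the
interval $I_j=\{|\xi-\pi/2|\le j\theta/2\}$. We use (\ref{Scur}) three
times.

First, its right side is at most
$(2/\theta)\int_{\xi-\theta/2}^{\xi+\theta/2}|G|^2\le4\pi/\theta$. Hence
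$M_j\le4\pi/V$ for all $j$.

Second, let $j\ge1$ and $\xi\in I_j$. In the integral,
$|\cos\zeta|\le(2j+1)\theta/4$. Both points $\zeta\pm\theta/4$ lie in
$I_{j+1}$, and at least one of them lies in $I_j$. Thus
$vM_j\le(j+\frac12)\theta\sqrt{M_jM_{j+1}}$, or
\[
M_j\le\Big(\frac{j+\frac12}{\Lambda}\Big)^2M_{j+1}.
\]

Third, the choice $\xi=\pi/2$ and $|\cos\zeta|\le|\zeta-\pi/2|$ give
$\delta\le\theta M_1/4$.

We iterate the second bound up to $j=n=\lfloor\Lambda-\frac12\rfloor$.
Since $\ln(s/\Lambda)$ is increasing and nonpositive for $s\le\Lambda$,
\[
\delta\le\frac\pi v\prod_{j=1}^n\Big(\frac{j+\frac12}\Lambda\Big)^2
\le\frac\pi v\exp\Big(2\int_{3/2}^\Lambda\ln\frac s\Lambda\,ds\Big)
=\frac\pi v\Big(\frac{2e\Lambda}3\Big)^3e^{-2\Lambda}.
\]
As $(2e/3)^3<6$ and $v=\Lambda\theta$, this proves (\ref{limit}).

Now let $\Delta=0$. The function $\lambda_0(k)-vk$ takes the same value
$E_0$ at both ends of $A$, and its slope is at most $\eta$. It therefore
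stays within $\eta\theta$ of $E_0$ on $A$. If $k-\nu\theta-2\pi j\in A$
with $j\in\mathbb Z$, then (\ref{sym}) gives
\[
|\lambda_\nu(k)-E_0-v(k-2\pi j)|\le\eta\theta .
\]
At $t=N/v$ we have $e^{-iv(k-2\pi j)t}=e^{-ikN}$, which is the shift
$T_N$. This proves (\ref{rigid}).

\subsection*{5. Complete separation for weak flux}

Let $V=V_{11}$ and $A=[-\theta,0]$, and let $\theta$ be small. By
(\ref{eta}), $\eta$ is smaller than any power of $\theta$. Call an
eigenvector \emph{fast} if $\lambda'\ge v-\theta/3$. By (\ref{asym}), a
fast eigenvector has $2-\lambda'\le0.92\,\theta$. We first show that the
set $\mathcal F$ of points of the circle where $C^0(k)$ is fast has
measure at most $\theta$. The argument is a harmonic approximation
(cf.\ Ref.~\cite{simon}).

With $s_l$ the sign of $\cos z_l$, Eq.~(\ref{Smov}) gives
\begin{equation}
2-\lambda'=\sum_l|\cos z_l|\,(C_{l+1}-s_lC_l)^2
+\sum_l(1-|\cos z_l|)(C_l^2+C_{l+1}^2).\label{Sform}
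\end{equation}
For a fast vector this implies
$\sum_l\sin^2z_l\,(C_l^2+C_{l+1}^2)\le2\theta$. Hence
$\|{\rm dist}(y,2\pi\mathbb Z)\,C\|=O(\sqrt\theta)$, and (\ref{Smov})
gives $\|(y-\varepsilon/v)C\|=O(\sqrt\theta)$. It follows that
$\varepsilon/v$ is within $O(\sqrt\theta)$ of some $2\pi j$. Replacing
$k$ by $k+2\pi j$ we get
\begin{equation}
\|yC\|\le c_0\sqrt\theta,\label{Swell}
\end{equation}
with an absolute constant $c_0$.

For small $\theta$, no $h(k)$ has two orthogonal fast eigenvectors that
satisfy (\ref{Swell}). Suppose that such pairs exist along a sequence
$\theta\to0$. Write each vector as $C_l=\theta^{1/4}f(y_l/\sqrt\theta)$
and interpolate $f$ linearly. On a fixed interval $|r|\le R$ we have
$\cos z_l\to1$ uniformly, and (\ref{Sform}) yields
\[
\int_{-R}^R\big(f'^2+\tfrac14r^2f^2\big)\,dr\le0.92+o(1).
\]
By (\ref{Swell}), the weight of $C$ outside this interval is at most
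$c_0^2/R^2$. A subsequence of the pairs thus converges, locally
uniformly and weakly in $H^1_{\rm loc}$, to two orthonormal functions in
$L^2(\mathbb R)$. By lower semicontinuity each has energy at most $0.92$
for the oscillator $-\partial_r^2+r^2/4$. Its two lowest levels are $1/2$
and $3/2$, so the two energies must add up to at least $2$. This is a
contradiction.

Let $\tilde{\mathcal F}\subset\mathbb R$ be the set of $k$ for which
$\lambda_0(k)$ is simple and $C^0(k)$ is fast and satisfies
(\ref{Swell}). It covers $\mathcal F$ modulo $2\pi$, up to finitely many
points. If $k$ and $k-\nu\theta$ with $\nu\ne0$ both belonged to
$\tilde{\mathcal F}$, then by (\ref{Svec}) the vectors $C^0(k)$ and
$C^\nu(k)$ would form a forbidden pair. So $\tilde{\mathcal F}$ maps
injectively into $\mathbb R/\theta\mathbb Z$, and
\begin{equation}
|\mathcal F|\le|\tilde{\mathcal F}|\le\theta .\label{Scount}
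\end{equation}

We next show that all of $A$ is fast. Put $\epsilon(k)=\lambda_0(k)-vk$.
Then $\epsilon(0)=\epsilon(-\theta)=0$, $|\epsilon|\le\eta\theta$ on $A$,
and $\lambda_\nu(k)-vk=\epsilon(k-\nu\theta)$. The speed limit gives
\begin{equation}
\int_A(v-\lambda_0')_+\,dk=\int_A(\lambda_0'-v)_+\,dk\le\eta\theta .
\label{Sdef}
\end{equation}
Hence $|A\setminus\mathcal F|\le3\eta$, and (\ref{Scount}) gives
$|\mathcal F\setminus A|\le3\eta$. Integrating $\epsilon'$ outside $A$,
we find for $0\le s\le\theta$
\begin{equation}
\epsilon(s)\le-\theta s/3+2\eta\theta,\qquad
\epsilon(-\theta-s)\ge\theta s/3-2\eta\theta .\label{Sgap}
\end{equation}
On $A'=[-\theta+\sqrt\eta,-\sqrt\eta]$ the level $\lambda_0$ is
therefore at least $\theta\sqrt\eta/4$ away from $\lambda_{\pm1}$.
Second order perturbation theory gives
\[
|\lambda_0''|\le\|h''\|+\frac{2\|h'\|^2}{\theta\sqrt\eta/4}
\le L=\frac{33}{\theta\sqrt\eta}\qquad\text{on }A'.
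\]
Suppose that $v-\lambda_0'=\rho>0$ at a point of $A'$. Since $\rho\le4$,
there is a subinterval of $A'$ of length $\rho/2L$ on which
$v-\lambda_0'\ge\rho/2$. Then (\ref{Sdef}) implies
$\rho^2/4L\le\eta\theta$, so $\rho\le12\eta^{1/4}$.

The two end pieces of $A$ correspond to $\lambda_0$ on $[-\sqrt\eta,0]$
and to $\lambda_1$ on $[0,\sqrt\eta]$. By (\ref{Sgap}), the double
eigenvalue $0$ of $h(0)$ is at least $\theta^2/4$ away from the rest of
the spectrum. In a complex disc $|k|\le c\theta^2$, with a small absolute
constant $c$, the usual reduction to the perturbed spectral subspace
\cite{kato} represents these two levels by an analytic $2\times2$
matrix. This matrix has norm $O(\theta^2)$, is Hermitian for real $k$,
and vanishes at $k=0$. We write it as $kX(k)$. The Schwarz lemma and
Cauchy's estimate give $\|X'\|=O(\theta^{-2})$ for $|k|\le c\theta^2/2$.
On both end pieces the band equals $k$ times the larger eigenvalue of
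$X(k)$, which is Lipschitz with constant $O(\theta^{-2})$. The slope of
the band thus varies by $O(\sqrt\eta/\theta^2)=o(\eta^{1/4})$ on each end
piece.

Together with (\ref{limit}), this shows $|\lambda_0'-v|\le13\eta^{1/4}$
on all of $A$. In particular $A\subset\mathcal F$. By (\ref{Scount}),
$\lambda_0'\le v-\theta/3$ almost everywhere on the complementary arc,
and by continuity everywhere on it. Equation (\ref{detach}) now follows
from (\ref{vel}), applied to the whole circle.

\subsection*{6. Nonzero dispersion at rational flux}

Let $\alpha=p/q$, and let $V$ be a closing voltage. Then $B$ and $B+nqV$
share an eigenvalue for some $n\ge1$. The resultant of their
characteristic polynomials is a polynomial in $V$ with algebraic
coefficients. It is not identically zero, since the two spectra are
disjoint for large $V$. Hence $V$ is algebraic.

All eigenspaces of $h(0)$ then have finite orthonormal bases of finitely
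supported vectors with algebraic entries. The entries $\cos(l\theta/2)$
of $h'(0)$ are algebraic too. The slope of any branch at $k=0$ is an
eigenvalue of $h'(0)$ compressed to such an eigenspace, and so it is
algebraic.

Suppose that $\lambda_0$ were linear on the arc $A=[k_0-\theta,k_0]$ of
a closed gap. Its slope would be $v$, and by analyticity some branch
would have the slope $v$ for all real $k$. But $v=qV/(2\pi p)$ is
transcendental, which is a contradiction.

For $\alpha=1/3$ and $V=V_{11}=\sqrt{24/5}$, the zero mode of $B$ is
$\psi=\frac56(1,\sqrt{2/5},\frac15)$. The two slopes at the crossing are
$\psi_1\psi_2-\psi_2\psi_3\pm\psi_1^2=(4\sqrt{10}\pm25)/36$, as used in
the main text.

\end{document}
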